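# Sewing–factorization for $C_2$-cofinite vertex operator algebras by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui and Zhang proved that, for a $C_2$-cofinite vertex operator algebra, the space of conformal blocks on a surface sewn from two pieces is the coend of the spaces of blocks on the pieces. We give a short proof in the same generality. The maximum principle bounds one-point functions uniformly as the necks grow long. This one estimate gives both the injectivity of sewing and a matching upper bound on the dimension.

## 1. The theorem

Let $V=\bigoplus_{n\ge0}V(n)$ be a $C_2$-cofinite vertex operator algebra with conformal vector $\mathbf c$. We do not assume that $V$ is rational, self-dual or of CFT type. Let $\mathrm{Mod}_N$ be the category of grading-restricted generalized $V^{\otimes N}$-modules. Write $Y_i$ and $L_i(0)$ for the operators of the $i$-th factor, and $M'$ for the contragredient of $M$.

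Let $F$ and $G$ be compact Riemann surfaces, possibly disconnected, with marked points and local coordinates:

- $F$ has $N$ incoming points and outgoing points $P_1,\dots,P_R$. Each component contains an incoming point.
- $G$ has $K$ incoming points and outgoing points $Q_1,\dots,Q_R$. Each component contains a marked point.

The coordinates $\xi_j$ at $P_j$ and $\zeta_j$ at $Q_j$ identify disjoint neighbourhoods, free of incoming points, with discs of radii $r_j,r_j'\in(0,\infty]$. Fix $p_j$ with $0<|p_j|<r_jr_j'$, and fix $\log p_j$. Let $C_{\mathbf p}$ be the surface sewn from $F$ and $G$ by the relations $\xi_j\zeta_j=p_j$.

Place $W\in\mathrm{Mod}_N$ and $X\in\mathrm{Mod}_K$ at the incoming points, and write $\mathrm{CB}$ for spaces of conformal blocks. For $M\in\mathrm{Mod}_R$, the sewing map is
$$\mathcal S:\mathrm{CB}_F(M\otimes W)\otimes\mathrm{CB}_G(M'\otimes X)\longrightarrow\mathrm{CB}_{C_{\mathbf p}}(W\otimes X),$$
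$$\mathcal S(\phi\otimes\chi)(w\otimes x)=\sum_\alpha\phi\big(p_1^{L_1(0)}\cdots p_R^{L_R(0)}m_\alpha\otimes w\big)\,\chi(m^\alpha\otimes x).$$
Here $(m_\alpha)$ and $(m^\alpha)$ are dual homogeneous bases of $M$ and $M'$.

**Theorem** (Gui–Zhang [GZ3]).

(a) *As $M$ varies, the maps $\mathcal S$ form a coend in finite-dimensional vector spaces:*
$$\int^{M\in\mathrm{Mod}_R}\mathrm{CB}_F(M\otimes W)\otimes\mathrm{CB}_G(M'\otimes X)\;\cong\;\mathrm{CB}_{C_{\mathbf p}}(W\otimes X).$$

(b) *Let $(A',\gimel)$ be the dual fusion product of $W$ along $F$, that is, a pair representing the functor $M\mapsto\mathrm{CB}_F(M\otimes W)$. Let $A$ be the contragredient of $A'$. Then $\chi\mapsto\mathcal S(\gimel\otimes\chi)$ is an isomorphism $\mathrm{CB}_G(A\otimes X)\to\mathrm{CB}_{C_{\mathbf p}}(W\otimes X)$.*

The versions for families and the transitivity of fusion products in [GZ3] are short formal consequences of (b).

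### Previous work

In the rational case, factorization is due to Tsuchiya–Ueno–Yamada [TUY] for affine algebras and to Damiolini–Gibney–Tarasca [DGT] in general. Gui [G] obtained the analytic form by combining their dimension formula with the injectivity of sewing. That route uses blocks on the nodal curve, which can have the wrong dimension when $V$ is not rational [Z].

Without rationality, genus zero was treated in [HLZ, Mo] and genus one in [Mi, H2]. To my knowledge, the only proof in all genera is that of [GZ3]. It has four stages:

1. It classifies the truncated $q$-expansions of sections of the vertex algebra sheaf on a nodal family, using analytic base change.
2. It extends a block to a parallel section of an anomaly-corrected logarithmic connection, and expands this section in $q^\lambda(\log q)^l$.
3. It assembles the coefficients into a block on an auxiliary sphere inserted in one neck.
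4. It iterates over the necks and removes the spheres, using a theorem on fusion products of disjoint unions that rests on McRae's work on Deligne products.

### What is new

The proof below has none of these stages. It treats all necks at once and considers blocks only on smooth surfaces.

The new ingredient is a uniform estimate (§4): inserting a mode that lowers degree by $k$ into a neck of modulus $q$ costs a factor $O(|q|^k)$. Hence a block defines, to all orders in $q$, an invariant pairing of the two fusion products, and this bounds the dimension of the space of blocks (§5). The case $k=0$ of the estimate shows that sewing is injective (§6). No preimage of a block has to be constructed.

The results we quote are stated in §2. Besides classical facts, they are propagation of vacua, existence of dual fusion products, convergence of sewing, and constancy of dimension in smooth families. The proof in [GZ3] also takes all four as inputs, and we do not reprove them. We use no result of [GZ3].

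## 2. Background

### Modules

Modules in $\mathrm{Mod}_N$ have finite length [H1]. Put $L=\sum_iL_i(0)$. We grade a module by $\lfloor\operatorname{Re}\lambda\rfloor$, where $\lambda$ is the generalized $L$-eigenvalue, shifted so that all degrees are $\ge0$. The graded pieces $M_n$ are finite-dimensional. On $W\otimes X$ we use the sum of the two degrees.

For $u\in V$ define modes by
$$Y_j(z^{L(0)}u,z)=\sum_{k\in\mathbb Z}J_{j,k}(u)z^{-k}.$$
Then $J_{j,k}(u)$ lowers degree by $k$, and $J_{j,0}(\mathbf c)=L_j(0)$. Let $\theta=e^{L(1)}(-1)^{L(0)}$. This is an involution of $V$ that fixes $\mathbf c$ and preserves each $V^{\le m}$. By the definition of the contragredient, the transpose of $J_{j,k}(u)$ is $J_{j,-k}(\theta u)$.

### Blocks

Every Riemann surface carries the vertex algebra bundle $\mathscr V=\bigcup_m\mathscr V^{\le m}$ [FB, Ch. 6]. If $\Omega$ is the canonical bundle, then $\mathscr V^{\le m}/\mathscr V^{\le m-1}\cong V(m)\otimes\Omega^{-m}$. Put $E_m=(\mathscr V^{\le m})^*$.

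A coordinate $z$ identifies a $V^{\le m}$-valued function $v$ with a section $[v]_z$ of $\mathscr V^{\le m}$. When $\xi\zeta$ is a nonzero constant, the change of coordinates reads
$$[\xi^{L(0)}u]_\xi=[\zeta^{L(0)}\theta u]_\zeta.\tag{1}$$

Consider a meromorphic section of $\mathscr V\otimes\Omega$ with poles only at the marked points. If it equals $[v_i(z_i)]_{z_i}dz_i$ near the $i$-th point, it acts on a module by $\sum_i\operatorname{Res}Y_i(v_i(z),z)\,dz$. A *conformal block* is a linear functional that kills the images of all these operators.

### Quoted results

In (I1), (I3), (I5) and (I6), every component of every surface contains a marked point.

**(I1) One-point functions** (the strong residue theorem, [FB, §§9.2, 10.1]). Let $\psi$ be a block on a module $U$, and let $e\in U$. There is a unique meromorphic section $\omega_{\psi,e}$ of $E_m$, holomorphic off the marked points, with Laurent expansions
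$$\langle\omega_{\psi,e},[v]_{z_i}\rangle=\psi(Y_i(v,z_i)e)\qquad(v\in V^{\le m}).$$
These sections are compatible as $m$ grows. Their pole orders are bounded in terms of $e$ and $m$ alone.

**(I2) Spanning sets** ([Mi, Lemma 2.4], extending [Bu]). There is a finite set of homogeneous vectors of $V$, of weights $\le m_0$ say, with the following property. A weak module generated by $e$ is spanned by the monomials $Y(v_1)_{i_1}\cdots Y(v_s)_{i_s}e$ with the $v_t$ in this set and $i_1<\dots<i_s$.

Apply this to each tensor factor and to finitely many generators of $U\in\mathrm{Mod}_N$. Only finitely many nonzero monomials have all indices $\ge-n$. Hence, for each $n$, the vectors
$$Y_i(v)_{-l}\,e\qquad(v\in V,\ e\in U\text{ homogeneous},\ \operatorname{wt}v\le m_0,\ l>n)\tag{2}$$
span all sufficiently high degrees of $U$.

**(I3) Propagation** [GZ1, Cor. 2.44]. If one adds a marked point carrying $V$, then inserting the vacuum there is an isomorphism from the new space of blocks to the old one.

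**(I4) Dual fusion products** [GZ1, Ch. 3, Thm. 3.31]. Let $\mathfrak g_F$ be the space of meromorphic sections of $\mathscr V\otimes\Omega$ on $F$ with poles only at marked points. It acts on $W$ through the incoming points. Expand $\sigma\in\mathfrak g_F$ at $P_j$ as
$$\sigma=\sum_k[\xi_j^{L(0)}\sigma_{j,k}]_{\xi_j}\,\xi_j^{k-1}d\xi_j,\qquad\sigma_{j,k}\in V.$$
For $n\ge1$, let $W^n$ be the span of the vectors $\sigma w$ such that $\sigma_{j,k}=0$ for all $j$ and all $k<n$. Then
$$A'=\bigcup_n(W^n)^\perp\subset W^*$$
is an object of $\mathrm{Mod}_R$, and evaluation is a block:
$$\langle a',\sigma w\rangle=-\sum_{j,k}\langle J_{j,k}(\sigma_{j,k})a',w\rangle\qquad(a'\in A').\tag{3}$$
Composition with this block gives $\operatorname{Hom}(M,A')\cong\mathrm{CB}_F(M\otimes W)$.

**(I5) Convergence** [GZ2, Thm. 4.9]. The sewing series converges absolutely and locally uniformly for $0<|p_j|<r_jr_j'$, and its sum is a block.

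**(I6) Constancy of dimension** [GZ2, Thm. 3.13]. In a holomorphic family of smooth pointed compact Riemann surfaces, the dimension of the space of blocks is finite and locally constant.

### Two consequences of Riemann–Roch

Each component of $F$ has an incoming point, where poles of any order are allowed. So for any $n$ we can choose $\sigma\in\mathfrak g_F$ with any prescribed finitely supported family $(\sigma_{j,k})_{k<n}$.

Also, *$W/W^n$ is finite-dimensional.* Indeed, there is $l_0$ such that for $l>l_0$ and $v$ of weight $m\le m_0$ we can find $\sigma\in\mathfrak g_F$ as follows: it takes values in $\mathscr V^{\le m}$, it has $\sigma_{j,k}=0$ for $k<n$, and its only term of pole order $>l_0$ at the incoming points is $[v]_{z_i}z_i^{-l}dz_i$. Thus, for homogeneous $w$, the vector $Y_i(v)_{-l}w$ is congruent modulo $W^n$ to a sum of vectors of lower degree. Now use (2).

## 3. Reduction to one linear map

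If $R=0$, blocks on $F\sqcup G$ are bilinear forms on two finite-dimensional spaces of coinvariants, and the theorem is immediate. Assume $R\ge1$.

**Rescaling.** Write $p_j=c_jd_jp$, with compatible logarithms, where $0<p<1$, $|c_j|<r_j$ and $|d_j|<r_j'$. Replace $\xi_j,\zeta_j$ by $\xi_j/c_j,\ \zeta_j/d_j$. Precomposition with $\prod_j c_j^{L_j(0)}$ and $\prod_j d_j^{L_j(0)}$ carries the old blocks to the new ones, naturally in $M$ and compatibly with sewing. So we may assume that all coordinate discs have radius slightly larger than $1$, and that every $p_j$ equals $p$.

**Adding points.** By (I3) we may add incoming points carrying $V$ to $G$, outside these discs. Inserting the vacuum commutes with sewing. So we may assume that each component of $G$ has an incoming point. Then (I4) applies to $G$ too, and gives $\mathfrak g_G$, $X^n$ and $B'\subset X^*$. Let $B$ be the contragredient of $B'$.

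**The map.** For $0<|q|<1$, let $C_q$ be the surface sewn by $\xi_j\zeta_j=q$ for all $j$. Put
$$\mathrm{CB}_q=\mathrm{CB}_{C_q}(W\otimes X),\qquad d=\dim\operatorname{Hom}(B,A').$$
The number $d$ is finite because $B$ is finitely generated. A vector $x\in X$ is a functional on $B'$, so it has homogeneous components $x_n\in B_n$. Given $\log q$, define
$$S_q(T)(w\otimes x)=\sum_{n\ge0}\langle Tq^Lx_n,w\rangle,\qquad T\in\operatorname{Hom}(B,A').$$

By (I4), blocks $\phi\in\mathrm{CB}_F(M\otimes W)$ and $\chi\in\mathrm{CB}_G(M'\otimes X)$ correspond to module maps $f:M\to A'$ and $g:B\to M$. Their sewing at $q$ is $S_q(fg)$. In particular $S_q(T)\in\mathrm{CB}_q$ by (I5), and the map in part (b) is $S_p$.

Composition $\operatorname{Hom}(M,A')\otimes\operatorname{Hom}(B,M)\to\operatorname{Hom}(B,A')$ is a coend, because any dinatural family $\delta$ satisfies $\delta_M(f\otimes g)=\delta_{A'}(\mathrm{id}\otimes fg)$. (This formal step is as in [FS, GZ3].) So both parts of the theorem reduce to the statement
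$$S_p:\operatorname{Hom}(B,A')\to\mathrm{CB}_p\ \text{ is bijective.}\tag{4}$$

## 4. The uniform estimate

Fix $\rho$ with $p<\rho<1$. From now on $0<|q|\le\rho$, and constants $c$ never depend on $q$ or on the block $\psi\in\mathrm{CB}_q$.

Let $I$ be the set of all incoming points. Let $\Sigma$ be $F\sqcup G$ minus the open unit discs at the outgoing points. Then $C_q$ is the union of the fixed compact set $\Sigma$ and the necks $|q|\le|\xi_j|\le1$. Every component of $\Sigma$ meets $I$. Fix norms on the spaces $V^{\le m}$, and Hermitian metrics on the bundles $E_m(hI)$ over $\Sigma$.

**Lemma 1.** *For each $m$ there is $n(m)$ with the following property. For each $h\ge0$ there is $c$ such that*
$$\sup_\Sigma|\omega|\le c\,|\omega|_I\qquad\text{for all }q\text{ and all }\omega\in H^0(C_q,E_m(hI)).$$
*Here $|\omega|_I$ is the largest norm of a Laurent coefficient of $\omega$, at a point of $I$, of exponent $<n(m)$.*

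*Proof.* Let $g$ bound the genera of the components of $F$, $G$ and $C_q$. Put $n(m)=2m(g+R)+1$. The bundle $E_m$ is an iterated extension of line bundles $\Omega^k$ with $0\le k\le m$. By counting degrees, a section that vanishes to order $n(m)$ along $I$ is zero in each of these cases:

1. it is a holomorphic section of $E_m$ on some $C_q$;
2. it is a section of $E_m$ on $F\sqcup G$ with poles of order $\le m$ at the outgoing points.

Suppose the lemma fails. Then there are sections $\omega_\nu$ on $C_{q_\nu}$ with $\sup_\Sigma|\omega_\nu|=1$, $|\omega_\nu|_I\to0$ and $q_\nu\to q_\infty$, where $|q_\infty|\le\rho$. For $u\in V^{\le m}$, equation (1) gives
$$\langle\omega_\nu,[\xi_j^{L(0)}u]_{\xi_j}\rangle=\langle\omega_\nu,[\zeta_j^{L(0)}\theta u]_{\zeta_j}\rangle\qquad\text{on }\xi_j\zeta_j=q_\nu.\tag{5}$$
This function is holomorphic on the neck. On both boundary circles it is bounded independently of $\nu$. By the maximum principle, the same bound holds on the whole neck.

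By Montel's theorem, a subsequence converges locally uniformly on $F\sqcup G$ minus the closed discs of radius $|q_\infty|$. This open set contains $\Sigma$. So the limit $\omega$ has $\sup_\Sigma|\omega|=1$, and it vanishes to order $n(m)$ along $I$.

If $q_\infty\ne0$, then (5) passes to the limit, and $\omega$ falls under case 1 on $C_{q_\infty}$. If $q_\infty=0$, the bound on (5) puts $\omega$ under case 2. Either way $\omega=0$, a contradiction. ∎

The next lemma is the usual $C_2$-finiteness induction (compare [AN, DGT, G]), made uniform by Lemma 1.

**Lemma 2.** *There are pure tensors $e_1,\dots,e_s\in W\otimes X$ such that, with $\|\psi\|=\max_i|\psi(e_i)|$, we have*
$$|\psi(e)|\le c_e\|\psi\|,\qquad\sup_\Sigma|\omega_{\psi,e}|\le c_{e,m}\|\psi\|$$
*for all $e\in W\otimes X$, all $m$, all $q$ and all $\psi\in\mathrm{CB}_q$. In particular, $\|\cdot\|$ is a norm on $\mathrm{CB}_q$.*

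*Proof.* Put $n=n(m_0)$. Choose $D$ such that the vectors (2) span all degrees $>D$ of $W\otimes X$. Let the $e_i$ be a basis of the part of degree $\le D$, consisting of pure tensors.

We prove the first bound by induction on the degree. It suffices to treat a vector $Y_i(v)_{-l}e$ as in (2). Take $m=\operatorname{wt}v$. Then $\psi(Y_i(v)_{-l}e)$ is a Laurent coefficient of $\omega_{\psi,e}$. By Cauchy's inequality and Lemma 1, it is bounded by a constant times the maximum of finitely many numbers
$$|\psi(Y_{i'}(v')_{-l'}e)|,\qquad\operatorname{wt}v'\le m,\quad l'\le n.$$
These vectors have lower degree, since $l'\le n<l$. This proves the first bound. The second follows from the first and Lemma 1. ∎

Let $\mathcal B$ be the space of families $f=(f_q)$ of linear functionals $f_q:\mathrm{CB}_q\to\mathbb C$ such that $|f_q(\psi)|\le c\|\psi\|$ for some $c$. No continuity in $q$ is required. This is a $\mathbb C[q]$-module, and $q^n\mathcal B$ consists of the families that are $O(|q|^n\|\psi\|)$.

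By Lemma 2, evaluation at $e$ is an element $\mathrm{ev}(e)\in\mathcal B$. For fixed $e=w\otimes x$, the following *mode insertions* also lie in $\mathcal B$:
$$\lambda_{j,k}(u):\ \psi\mapsto\frac1{2\pi i}\oint_{|\xi_j|=1}\langle\omega_{\psi,e},[\xi_j^{L(0)}u]_{\xi_j}\rangle\,\xi_j^{k-1}d\xi_j,$$
$$\mu_{j,k}(u):\ \psi\mapsto\frac1{2\pi i}\oint_{|\zeta_j|=1}\langle\omega_{\psi,e},[\zeta_j^{L(0)}u]_{\zeta_j}\rangle\,\zeta_j^{k-1}d\zeta_j.$$

**Lemma 3.** *We have*
$$\lambda_{j,k}(u)=q^k\mu_{j,-k}(\theta u).\tag{6}$$
*For $\sigma\in\mathfrak g_F$ and $n\ge1$,*
$$\mathrm{ev}(\sigma w\otimes x)\equiv-\sum_j\sum_{k<n}\lambda_{j,k}(\sigma_{j,k})\pmod{q^n\mathcal B}.\tag{7}$$
*The same holds for $\mathrm{ev}(w\otimes\sigma x)$ with $\sigma\in\mathfrak g_G$, with $\mu$ in place of $\lambda$.*

*Proof.* By (1), on the neck we have $\sum_k\lambda_{j,k}(u)\xi_j^{-k}=\sum_k\mu_{j,k}(\theta u)(q/\xi_j)^{-k}$. This gives (6).

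Let $\sigma$ take values in $\mathscr V^{\le m}$. The residue theorem for the form $\langle\omega_{\psi,e},\sigma\rangle$ on $\Sigma\cap F$ gives
$$\mathrm{ev}(\sigma w\otimes x)=-\sum_{j,k}\lambda_{j,k}(\sigma_{j,k}).$$
By Lemma 2, $|\mu_{j,-k}(\theta u)(\psi)|\le c|u|\|\psi\|$, with $c$ independent of $k$ and of $u\in V^{\le m}$. So (6) gives
$$|\lambda_{j,k}(u)(\psi)|\le c\,|q|^k\,|u|\,\|\psi\|.$$
Also $\sum_k|\sigma_{j,k}|<\infty$, because the coordinate discs have radius $>1$. Hence the terms with $k\ge n$ sum to an element of $q^n\mathcal B$. ∎

## 5. The upper bound

**Proposition 4.** *For all sufficiently small $q$, $\dim\mathrm{CB}_q\le d$.*

*Proof.* Let $\widehat{\mathcal B}=\varprojlim\mathcal B/q^n\mathcal B$. Multiplication by $q$ is injective on $\mathcal B$, hence on $\widehat{\mathcal B}$. So $\widehat{\mathcal B}\subset\widehat{\mathcal B}[q^{-1}]$.

*Step 1: a pairing.* Say that $w\in W$ *represents $a\in A$ to order $n$* if $w$ and $a$ agree as functionals on $(W^n)^\perp$. Such a $w$ exists because $(W^n)^\perp$ is a finite-dimensional subspace of $W^*$. It is unique modulo $W^n$. Use the same language for $X$ and $B$.

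By (7), $\mathrm{ev}(w\otimes x)\in q^n\mathcal B$ whenever $w\in W^n$ or $x\in X^n$. So there is a bilinear map $\beta:A\times B\to\widehat{\mathcal B}$ such that
$$\beta(a,b)\equiv\mathrm{ev}(w\otimes x)\pmod{q^n}$$
whenever $w,x$ represent $a,b$ to order $n$.

*Step 2: invariance.* We claim that
$$\beta\big(J_{j,-k}(\theta u)a,\,b\big)=q^k\,\beta\big(a,\,J_{j,k}(u)b\big).\tag{8}$$

Fix $n$ and put $Z=(W^n)^\perp$. Choose $w$ agreeing with $a$ on the finite-dimensional space $Z+J_{j,k}(u)Z$. Likewise choose $x$ agreeing with $b$ on $(X^n)^\perp+J_{j,-k}(\theta u)(X^n)^\perp$.

Take $n'>\max(n,k)$ so large that all modes lowering degree by at least $n'$ kill $Z$. Choose $\sigma\in\mathfrak g_F$ with $\sigma_{j,k}=u$ and with all other coefficients of index $<n'$ equal to zero. For $a'\in Z$, equation (3) gives
$$\langle a',-\sigma w\rangle=\langle J_{j,k}(u)a',w\rangle=\langle a',J_{j,-k}(\theta u)a\rangle.$$
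So $-\sigma w$ represents $J_{j,-k}(\theta u)a$ to order $n$. By (7), applied with $n'$,
$$\beta(J_{j,-k}(\theta u)a,b)\equiv\lambda_{j,k}(u)\pmod{q^n}.$$
The same argument on $G$ gives
$$\beta(a,J_{j,k}(u)b)\equiv\mu_{j,-k}(\theta u)\pmod{q^n}.$$
Both insertions refer to the same vector $w\otimes x$. Hence (6) gives (8) modulo $q^n$; if $k<0$, first multiply both equations by $q^{-k}$. Since $n$ is arbitrary, (8) holds.

*Step 3: at most $d$ generators.* Let $A\otimes_VB$ denote the quotient of $A\otimes B$ by the relations
$$J_{j,-k}(\theta u)a\otimes b=a\otimes J_{j,k}(u)b.$$
A functional on this quotient is a bilinear form for which $L$ is self-adjoint. It therefore pairs only equal generalized eigenvalues of $L$, so it defines a linear map $B\to A'$. The relations say exactly that this is a module map. Hence $\dim A\otimes_VB=d$.

By (8), the linear map $a\otimes b\mapsto q^{-\deg b}\beta(a,b)$, defined on homogeneous $b$, factors through $A\otimes_VB$. So there are $f_1,\dots,f_d\in\widehat{\mathcal B}$ whose $\mathbb C[q^{\pm1}]$-span contains every value of $\beta$.

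*Step 4: conclusion.* Each $e_i$ is a pure tensor, and $A\to W/W^1$ and $B\to X/X^1$ are onto. So $\mathrm{ev}(e_i)$ is congruent modulo $q$ to a value of $\beta$. Write that value as $\sum_\alpha c_{i\alpha}(q)f_\alpha$, with Laurent polynomials $c_{i\alpha}$.

Let $t\ge0$ bound the pole orders of the $c_{i\alpha}$. Choose $g_\alpha\in\mathcal B$ congruent to $f_\alpha$ modulo $q^{t+1}$. Then
$$\mathrm{ev}(e_i)-\sum_{\alpha=1}^dc_{i\alpha}(q)\,g_\alpha\in q\mathcal B\qquad(i=1,\dots,s).$$
So if $\psi\in\mathrm{CB}_q$ is killed by the $d$ functionals $(g_\alpha)_q$, then $\|\psi\|\le c|q|\,\|\psi\|$. For $c|q|<1$ this forces $\psi=0$. ∎

## 6. Injectivity

**Proposition 5.** *$S_p$ is injective.*

*Proof.* The operator $H=L-\deg$ on $B$ is locally finite and commutes with all modes. So $q^H$ is a module automorphism of $B$. As in [G, GZ1], consider the normalized sewing
$$\psi_q^T(w\otimes x)=\sum_{n\ge0}q^n\langle Tx_n,w\rangle.$$
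It equals $S_q(Tq^{-H})(w\otimes x)$. By (I5), this power series converges for $|q|<1$, and $\psi^T_q\in\mathrm{CB}_q$ for $q\neq0$. In particular, $\|\psi_q^T\|$ is bounded for $|q|\le\rho$.

*Step 1: small $q$.* Filter $\operatorname{Hom}(B,A')$ by the lowest degree on which a map is nonzero. Choose an adapted basis $T_\alpha$, with lowest degrees $n_\alpha$. Then the maps $T_\alpha\circ\mathrm{pr}_{n_\alpha}$ are linearly independent, where $\mathrm{pr}_n$ is the projection onto $B_n$. As $q\to0$,
$$q^{-n_\alpha}\psi_q^{T_\alpha}(w\otimes x)\longrightarrow\langle T_\alpha x_{n_\alpha},w\rangle.$$
These limits are linearly independent functionals, because $A'\subset W^*$ and each map $X\to\bigoplus_{l\le n}B_l$ is onto. Independence is witnessed by one nonzero determinant, so it persists for small $q$. Thus $T\mapsto\psi_q^T$ is injective for small $q$, and so is $S_q$.

*Step 2: inserting $L$.* Fix $w\otimes x$ and put $\Lambda=\sum_j\lambda_{j,0}(\mathbf c)\in\mathcal B$. We claim that
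$$\Lambda_q(\psi_q^T)=\sum_{l\ge0}q^l\langle TLx_l,w\rangle\qquad(0<|q|<\rho).\tag{9}$$

First we show that the left side is holomorphic. Let $\omega_q$ be the one-point function of $\psi_q^T$ at $w\otimes x$, with $m=2$, restricted to the interior of $\Sigma$. These sections are uniformly bounded by Lemma 2. They are determined by their Laurent coefficients at $I$, which are holomorphic in $q$. So Montel's theorem shows that $\omega_q$ is continuous in $q$. Its integral around a small triangle in the $q$-plane has zero Laurent coefficients, and hence vanishes. By Morera's theorem, $\omega_q$ is holomorphic in $q$. Moving the contours slightly into $\Sigma$, we see that $\Lambda_q(\psi_q^T)$ is holomorphic too.

Now let $n\ge1$. Choose $\sigma\in\mathfrak g_F$ with $\sigma_{j,0}=\mathbf c$ for every $j$, and with all other coefficients of index $<n$ equal to zero. Modes of index $\ge n$ commute with $T$ and kill $x_l$ for $l<n$. So (7) and (3) give
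$$\Lambda_q(\psi_q^T)=-\psi_q^T(\sigma w\otimes x)+O(q^n)=\sum_{l<n}q^l\langle TLx_l,w\rangle+O(q^n).$$
Hence the singularity at $0$ is removable, and the Taylor series is the right side of (9).

*Step 3: from $p$ to small $q$.* Let $0<q\le p$ be real. Apply (9) with $Tq^H$ in place of $T$. This gives
$$q\frac{d}{dq}S_q(T)(w\otimes x)=\sum_l\langle TLq^Lx_l,w\rangle=\Lambda_q(S_q(T)).$$
Take $w\otimes x=e_1,\dots,e_s$. Since each resulting $\Lambda$ lies in $\mathcal B$,
$$\Big\|q\frac d{dq}S_q(T)\Big\|\le c\,\|S_q(T)\|.$$
Grönwall's inequality gives $\|S_q(T)\|\le(p/q)^c\,\|S_p(T)\|$. So if $S_p(T)=0$, then $S_q(T)=0$ for all $q\in(0,p]$. By Step 1, $T=0$. ∎

**Proof of the theorem.** The surfaces $C_q$ form a smooth holomorphic family over the connected set $0<|q|<1$. For small $q$, Proposition 5, (I6) and Proposition 4 give
$$d\le\dim\mathrm{CB}_p=\dim\mathrm{CB}_q\le d.$$
So the injective map $S_p$ is bijective. This is (4), which proves (a) and (b). ∎
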